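\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\Cinf}{\mathcal{C}_\infty}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\var}{\mathrm{var}}
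\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Scaling limits of degree-dependent first passage percolation\\ on spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degree-dependent first passage percolation, the time needed to cross an edge is an iid factor multiplied by powers of the expected degrees of its endpoints. On Scale-Free Percolation and infinite Geometric Inhomogeneous Random Graphs, Komj\'athy, Lapinskas, Lengler and Schaller discovered a phase in which the transmission time to a vertex $x$ is $|x|^{\eta+o(1)}$ with $0<\eta<1$. We find the scaling limit of this phase. For their product penalty, transmission times have exact order $|x|^\eta(\log|x|)^{-1/\theta}$ with an explicit $\theta$. They obey no law of large numbers, and the rescaled metric converges to a random self-similar metric on $\R^d$.

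We also treat penalties that weigh the endpoint of lower degree more heavily, as happens in push-pull rumour spreading. There we obtain a different exponent and no logarithm, and the limit is a hub-and-spoke metric driven by a stable random measure. The product penalty is the member of index one in this family. In the linear phase we prove a law of large numbers in every dimension. The main tool bounds the $\eta$-variation of all paths simultaneously by their cost.
\end{abstract}

\section{Introduction}

First passage percolation (FPP) gives random transmission times to the edges of a graph and asks how long an infection needs to travel between two vertices. Komj\'athy, Lapinskas and Lengler~\cite{KLL} proposed a one-dependent version (1-FPP) that slows down vertices of high degree. An edge $xy$ takes time $L_{xy}(W_xW_y)^\mu$, where the $L_{xy}$ are iid and the weight $W_x$ is comparable to the expected degree of $x$. On spatial scale-free graphs this process has four phases~\cite{KLL,KLLS1,KLLS2}. As $\mu$ grows, the time from $0$ to a distant vertex $x$ is first tight, then at most polylogarithmic, then $|x|^{\eta+o(1)}$ with $\eta\in(0,1)$, and finally linear.

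The third phase is the most unusual one, and it has been put forward as an explanation of polynomial epidemic growth~\cite{KLLS1,BKLLS}. These works identify its exponent. They leave open the true order of the transmission times and the geometry of the infected region. In classical FPP the shape theorem answers both questions. This paper provides its counterpart for 1-FPP.

\medskip\noindent
\textbf{The limit of the polynomial phase.}
Under mild regularity assumptions we prove the following; see also Table~\ref{tab}.
\begin{enumerate}[(i)]
\setlength\itemsep{0em}
\item Transmission times have exact order $|x|^\eta(\log|x|)^{-1/\theta}$.
\item The rescaled metric converges to a \emph{random} metric $D$ on $\R^d$. In particular, the size of the epidemic remains random at leading order.
\item The limit is \emph{universal}. Its law is isotropic even on the lattice, and the details of the graph and of $L$ affect it only through explicit exponents and a time unit.
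\end{enumerate}

\noindent
\textbf{Point-to-point and hub-and-spoke networks.}
In the travel metaphor of~\cite{KLLS1}, long edges are flights, and $D$ is the price of the cheapest journey through a flight network that has routes on every scale. We work with the more general cost $L_{xy}(W_x\vee W_y)^\mu(W_x\wedge W_y)^\nu$ for $\mu\le\nu$, and find that the network changes its nature at $\mu=\nu$. For $\mu<\nu$, the relevant flights start at the few heaviest vertices of a box. These hubs survive in the limit as the atoms of a stable random measure of index $\kappa<1$, and each has infinitely many flights. For $\mu=\nu$ the index equals one. Hubs of logarithmically many sizes then contribute equally, and no two flights share an airport. This is the origin of the logarithm in (i).

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
Penalty & Parameters & Order of $\dC(0,x)$ & Scaling limit\\ \hline\hline
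$\mu=\nu$ & $\mu_{\log}<\mu<\mu_{\mathrm{pol}}$ & $|x|^{\eta}(\log|x|)^{-1/\theta}$ & random, point-to-point\\ \hline
$\mu<\nu$ & $0<\eta<1$ & $|x|^{\eta}$ & random, hub-and-spoke\\ \hline
$\mu=\nu$ & $\mu>\mu_{\mathrm{pol}}$ & $|x|$ & deterministic norm\\ \hline
\end{tabular}
\caption{Overview of the results for $\tau\in(2,3)$ and $\alpha>2$. The exponents are defined in~\eqref{eq:par}. The full conditions for the first two rows are in Setting~\ref{set}.}\label{tab}
\end{table}

\medskip\noindent
\textbf{New methodology: the variation of a path.}
The macroscopic edges have a limit, but this does not by itself give a limit for the metric. A path could spend a positive fraction of its time on edges that disappear under rescaling. To exclude this, we show that $\sum_{e\in\pi}|e|^\eta$ (with the logarithmic correction if $\mu=\nu$) is controlled by the cost of $\pi$, for all paths $\pi$ at once. The proof counts cheap edges along subtrees of the dyadic tree of cubes. It needs only first moments of vertex-disjoint edges, so the dependence created by hubs does no harm.

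A bound on this sum over all scales forces some macroscopic scale to contribute almost nothing. At that scale the path is a finite sequence of flights with negligible transfers. Conversely, such transfers can be carried out inside a small random fraction of the vertices that we set aside in advance.

\medskip\noindent
\textbf{Related work.}
Chatterjee and Dey~\cite{CD} found the growth exponents of long-range FPP on the complete graph over $\Z^d$; see Hallatschek and Fisher~\cite{HF} for the physics picture. Our flights for $\kappa=1$ are the continuum analogue of the edges of that model. Vertex weights were added to it in~\cite{CDK}, and a scaling limit for its one-dimensional linear regime is studied in~\cite{CD2}. The paper~\cite{BKLLS} adds a distance penalty to 1-FPP. Other self-similar random metrics arise from critical long-range percolation~\cite{Bau,DFH} and from Poisson lines~\cite{Ken}.

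We borrow two ideas. The recursive use of bridges for upper bounds goes back to~\cite{BB,CGS,Bis}, and three-edge bridges through hubs come from~\cite{KLLS1}. The union bound over subtrees is the one used for greedy lattice animals~\cite{CGGK}.

\subsection{Graph Models}

\begin{definition}[SFP, IGIRG]
Let $d\ge1$. The vertex set is $\Z^d$ for Scale-Free Percolation (SFP,~\cite{DHH}) and a unit-intensity Poisson process on $\R^d$ for the Infinite Geometric Inhomogeneous Random Graph (IGIRG,~\cite{BKL,KLLS1}). Vertices receive iid weights $W_x\ge1$. Given these, each pair $xy$ is an edge independently with probability $H(W_xW_y/|x-y|^d)$, for a measurable $H:(0,\infty)\to[0,1]$.
\end{definition}

\begin{definition}[1-FPP]
Let $0\le\mu\le\nu$ with $\nu>0$, and let the $L_{xy}\in(0,\infty)$ be iid with distribution function $F_L$. The cost of an edge is
\[
\cC(xy):=L_{xy}\,(W_x\vee W_y)^\mu\,(W_x\wedge W_y)^\nu .
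\]
The cost $\cC(\pi)$ of a path is the sum over its edges, and $\dC(x,y)$ is the infimum of the costs of paths from $x$ to $y$.
\end{definition}

The model of~\cite{KLLS1,KLLS2} is $\mu=\nu$. The next assumption, in force throughout, turns the two-sided bounds of those papers into asymptotics.

\begin{assumption}\label{ass}
Let $\tau\in(2,3)$, $\alpha\in(2,\infty)$, $\beta\in(0,\infty)$, and let $c_W,c_H,c_L,\underline c,\overline c>0$.
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item The weights have a density $f_W$ such that $w^\tau f_W(w)$ is bounded and tends to $c_W$.
\item $\underline c\,(1\wedge y)^\alpha\le H(y)\le\overline c\,(1\wedge y)^\alpha$, and $H(y)\sim c_Hy^\alpha$ as $y\downarrow0$.
\item $F_L(t)\sim c_Lt^\beta$ as $t\downarrow0$.
\end{enumerate}
We also allow threshold models, written $\alpha=\infty$. There (b) is replaced by the requirement that $H$ vanishes near $0$ and $H\ge\underline c$ on $[1,\infty)$.
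\end{assumption}

These graphs almost surely have a unique infinite component $\Cinf$; see~\cite{KLLS1} and the references there. We write $[x]$ for the vertex of $\Cinf$ closest to $x\in\R^d$, breaking ties lexicographically. For IGIRG, conditioning on $0,x\in\Cinf$ includes adding $0$ and $x$ to the vertex set.

\subsection{Results}

Put $\gamma:=\tau-1\in(1,2)$ and $\alpha_*:=\min\{\alpha,\gamma+\nu\beta\}$, and define
\begin{equation}\label{eq:par}
\begin{gathered}
s:=d\alpha_*,\qquad \theta:=\frac{\alpha_*-\gamma}{\nu},\qquad p:=\gamma+(\nu-\mu)\theta,\qquad \kappa:=\frac{\gamma}{p}\in(0,1],\\
\eta:=\frac{s-d-d/\kappa}{\theta}=\frac{d(\alpha_*-2)}{\theta}-\frac{d(\nu-\mu)}{\gamma}.
\end{gathered}
\end{equation}

\begin{setting}[Polynomial phase]\label{set}
We have $0<\eta<1$, and one of the following holds.
\begin{itemize}
\setlength\itemsep{0em}
\item[] \emph{Case A:} $\alpha<\gamma+\nu\beta$. If $\mu<\nu$, we also require $\alpha>\gamma/(\gamma-1)$.
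\item[] \emph{Case B:} $\alpha>\gamma+\nu\beta$.
\end{itemize}
For $r\ge1$ we set $\sigma(r):=r^\eta(\log(er))^{-1/\theta}$ if $\mu=\nu$, and $\sigma(r):=r^\eta$ if $\mu<\nu$.
\end{setting}

For $\mu=\nu$, the condition $0<\eta<1$ is equivalent to
\[
\mu_{\log}:=\frac{3-\tau}{\beta}<\mu<\frac1d+\frac{3-\tau}{\min\{\beta,d(\alpha-2)\}}=:\mu_{\mathrm{pol}},
\]
and $\eta$ is the exponent $\eta_0$ of~\cite{KLLS1}. So Setting~\ref{set} contains their whole polynomial phase, apart from the single value of $\mu$ at which the two formulas for $\eta_0$ meet.

\begin{definition}[Flight metric]\label{def:D}
Let $\cM$ be the random measure on $\R^d$ with
$\E\exp(-\int f\,d\cM)=\exp(-\int f^\kappa dx)$ for $f\ge0$. It is Lebesgue measure if $\kappa=1$, and a purely atomic $\kappa$-stable measure if $\kappa<1$. For $\lambda>0$ and given $\cM$, let $\Pi^\lambda$ be the Poisson process on $\mathcal X:=\{(x,y,t):x\ne y\in\R^d,\ t\ge0\}$ with intensity
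\begin{equation}\label{eq:int}
\lambda\,\cM(dx)\,|x-y|^{-s}dy\;\theta t^{\theta-1}dt .
\end{equation}
Its points are \emph{flights}, with \emph{fare} $t$, and may be taken in either direction. An \emph{itinerary} from $x$ to $y$ is a finite, possibly empty, sequence of flights $(x_i,y_i,t_i)_{i\le m}$. With $y_0:=x$ and $x_{m+1}:=y$, its \emph{$A$-price} is
\[
\sum_{i=1}^m t_i+A\sum_{i=0}^m|y_i-x_{i+1}|^\eta .
\]
Let $D_A[\Pi^\lambda](x,y)$ be the infimum of the $A$-prices, and let $D[\Pi^\lambda]$ be its increasing limit as $A\to\infty$. We write $D:=D[\Pi^1]$.
\end{definition}

Rescaling the fares shows that $D[\Pi^\lambda]$ has the law of $\lambda^{-1/\theta}D$. Below, $c_0:=\lambda_0^{-1/\theta}$, where $\lambda_0$ is given explicitly in~\eqref{eq:lambda}.

\begin{theorem}[Transmission times]\label{thm:two}
Consider 1-FPP on SFP or IGIRG in Setting~\ref{set}. Conditioned on $0,x\in\Cinf$, as $|x|\to\infty$,
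\[
\dC(0,x)/\sigma(|x|)\ \xrightarrow{\ d\ }\ c_0\,D(0,e_1).
\]
The limit takes values in $(0,\infty)$ and is not constant.
\end{theorem}

The whole metric converges as well. Individual vertices may be reached very late, since we make no assumption on the upper tail of $L$. We therefore measure distances between well-connected representatives.

\begin{theorem}[Scaling limit]\label{thm:metric}
In Setting~\ref{set} there is a translation-covariant choice of vertices $z^*\in\Cinf$, $z\in\Z^d$, with all moments of $|z^*-z|$ finite, such that as $r\to\infty$,
\[
\big(\dC(\fl{rx}^*,\fl{ry}^*)/\sigma(r)\big)_{x,y\in\R^d}\ \xrightarrow{\ d\ }\ c_0D
\]
in the topology of locally uniform convergence. The same limit holds for $\dC([rx],[ry])/\sigma(r)$ in the sense of finite-dimensional distributions. Moreover:
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item Almost surely $D$ is a continuous metric on $\R^d$ whose balls are bounded.
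\item The law of $D$ is invariant under Euclidean isometries, and $D(a\,\cdot,a\,\cdot)$ has the law of $a^\eta D$.
\item $\pr\big(\sup_{|x|,|y|\le R}D(x,y)<t\big)>0$ for all $R,t>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Epidemic size and optimal paths]\label{cor}
Consider Setting~\ref{set}.
\begin{enumerate}[(a)]
\item Let $\rho_\infty$ be the density of $\Cinf$, and for large $t$ define $r_t$ by $\sigma(r_t)=t$. As $t\to\infty$,
\[
r_t^{-d}\,\big|\{v:\dC([0],v)\le t\}\big|\ \xrightarrow{\ d\ }\ \rho_\infty\Vol\{y:c_0D(0,y)\le1\}.
\]
The limit is positive, finite and not constant.
\item For every $\eps>0$ there is $m$ such that the following holds with probability at least $1-\eps$ when $|x|$ is large. Every optimal path from $[0]$ to $[x]$ spends at least a fraction $1-\eps$ of its cost on at most $m$ edges, each longer than $|x|/m$.
\end{enumerate}
\end{corollary}

In the linear phase, by contrast, the limit is deterministic.

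\begin{theorem}[Linear phase]\label{thm:lin}
Let $d\ge1$, $\alpha\in(2,\infty)$ and $\mu=\nu>\mu_{\mathrm{pol}}$. There is a norm $N$ on $\R^d$ such that, conditioned on $0,x\in\Cinf$, we have $\dC(0,x)/N(x)\to1$ in probability as $|x|\to\infty$. For IGIRG, $N$ is a multiple of the Euclidean norm.
\end{theorem}

The earlier bounds in this phase were $\Theta(|x|)$ for $d\ge2$, and between $c|x|$ and $|x|^{1+o(1)}$ for $d=1$~\cite{KLLS1,KLLS2}.

\subsection{Discussion}

\textbf{Rumour spreading.}
In asynchronous push-pull, an edge transmits at rate $1/\deg x+1/\deg y$. If degrees are replaced by weights, the costs are within a factor two of ours with $(\mu,\nu)=(0,1)$ and exponential $L$. Then $\alpha_*=\alpha\wedge\tau$ and
\[
\eta=d\Big(\frac{\alpha_*-2}{\alpha_*-\gamma}-\frac1\gamma\Big).
\]
This is positive exactly when $\tau>(3+\sqrt5)/2$ and $\alpha>(\tau-1)/(\tau-2)$. Compare the phase boundaries for the synchronous protocol in~\cite{KLLRSS}. General penalties were considered in~\cite{KLL} for the question of explosion.

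\medskip\noindent
\textbf{What is not covered.}
We prove nothing about the polylogarithmic phase, the boundaries $\eta\in\{0,1\}$, the line $\alpha=\gamma+\nu\beta$, or finite GIRGs. We also omit $\mu>\nu$, where the cost of entering a hub can compete with the fare. The extra condition in Case A ensures that both ends of a flight have large weight.

\medskip\noindent
\textbf{Organisation.}
Section~\ref{sec:blocks} counts long edges. Sections~\ref{sec:up} and~\ref{sec:low} give upper and lower bounds of order $\sigma$. Section~\ref{sec:cox} finds the limit of the long edges, and Section~\ref{sec:id} shows that they determine the metric. Section~\ref{sec:end} attaches the endpoints and proves the main theorems.

\medskip\noindent
\textbf{Notation.}
The constants $c,C>0$ may change from line to line. We write $B_r(x)$ for a Euclidean ball, $B_r:=B_r(0)$, $\fl x$ for coordinatewise rounding, and $\|\cdot\|_m$ for the $L^m(\pr)$ norm. Paths are self-avoiding, and $|e|$ is the Euclidean length of an edge. The endpoint of larger weight is the \emph{hub} of the edge. An event holds \emph{with overwhelming probability} if it fails with probability $O(u^{-n})$ for every $n$, as the scale $u$ tends to infinity. We set $\sigma_k:=\sigma(2^k)$ and often use
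\begin{equation}\label{eq:potter}
c\,(v/u)^{\eta/2}\le\sigma(v)/\sigma(u)\le(v/u)^\eta\qquad(1\le u\le v).
\end{equation}

\section{Building blocks: counting long edges}\label{sec:blocks}

From here on we work in Setting~\ref{set} unless stated otherwise. Two vertices of weights $w\ge v$ at distance $u$ are joined by an edge of cost at most $t$ with probability
\[
g(w,v,u,t):=H(v/v_1)\,F_L\big((v_2/v)^\nu\big),\qquad v_1:=u^d/w,\quad v_2:=(tw^{-\mu})^{1/\nu}.
\]
The typical partner of a hub of weight $w$ will have weight of order $v_*$, where
\begin{align*}
v_*&:=v_2, & \psi(y)&:=c_H\,y^\alpha F_L(y^{-\nu}) &&\text{in Case A},\\
v_*&:=v_1, & \psi(y)&:=c_L\,y^{-\nu\beta}H(y) &&\text{in Case B}.
\end{align*}
The inequality defining each case, together with $\alpha>\gamma$, gives
$c_*:=c_W\int_0^\infty\psi(y)y^{-\tau}dy<\infty$.

\begin{lemma}[One edge]\label{lem:g}
Let $w\ge1$ and $u,t>0$, and write $\phi:=w^pu^{-s}t^\theta$.
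\begin{enumerate}[(a)]
\item For all $y>0$, $g(w,yv_*,u,t)\le Cv_*^\gamma\phi\,\psi(y)$. Hence, for every Borel set $I$,
\[
\E\big[g(w,W,u,t);\,W\in I\big]\le C\phi\int_{I/v_*}\psi(y)y^{-\tau}dy .
\]
\item As $v_2/v_1\to0$, $g(w,yv_*,u,t)=(1+o(1))\,v_*^\gamma\phi\,\psi(y)$ locally uniformly in $y\in(0,\infty)$.
\item If $v_2\le v_1$, $y\in[1,2]$ and $u'\le u$, then $g(w,yv_*,u',t)\ge c\,v_*^\gamma\phi$. Here $v_*$ and $\phi$ are computed from $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p=\alpha_*-\mu\theta$, we have $\phi=v_1^{-\alpha_*}v_2^{\alpha_*-\gamma}$. In Case A,
\[
v_*^\gamma\phi=(v_2/v_1)^\alpha\qquad\text{and}\qquad g(w,yv_*,u,t)=H(yv_2/v_1)F_L(y^{-\nu}).
\]
In Case B,
\[
v_*^\gamma\phi=(v_2/v_1)^{\nu\beta}\qquad\text{and}\qquad g(w,yv_*,u,t)=H(y)F_L\big((v_2/v_1)^\nu y^{-\nu}\big).
\]
All three parts follow by inserting Assumption~\ref{ass}, which gives $c(1\wedge t)^\beta\le F_L(t)\le C(1\wedge t)^\beta$ and $f_W(v)\le Cv^{-\tau}$. For (c), note that the lower bound on $H$ is monotone.
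\end{proof}

Next we record which weights matter on scale $r$. Let $b(a):=(\eta-\mu a)/\nu$ in Case A and $b(a):=d-a$ in Case B. If $\mu=\nu$, then $b(a)=b(0)-a$. In that case we put $a_-:=b(0)/2$ and $a_+:=b(0)\wedge(d/\gamma)$, and call every $a\in(a_-,a_+)$ a \emph{hub exponent}. If $\mu<\nu$, the only hub exponent is $a_+:=d/\gamma$.

\begin{claim}\label{cl:exp}
Hub exponents exist, and each satisfies $0<b(a)<a\le d/\gamma$. If $w=r^{a+o(1)}$, $u=r^{1+o(1)}$ and $t=r^{\eta+o(1)}$, then $v_*=r^{b(a)+o(1)}$, and $v_2/v_1\to0$ provided $a\le d/\gamma$. Finally, there is $q\in(a_+,d)$ with $q(\mu-1/\beta)<\eta$.
\end{claim}

\begin{proof}
We have $v_1=r^{d-a+o(1)}$ and $v_2=r^{(\eta-\mu a)/\nu+o(1)}$. For $a\le d/\gamma$,
\[
\eta+(\nu-\mu)a\le\nu d\,\frac{\alpha_*-2}{\alpha_*-\gamma}<\nu d .
\]
So $v_2/v_1\to0$ and $b(a)\le d-a$. If $\mu=\nu$, then $a_-\le d/2<d/\gamma$, and the first sentence follows. If $\mu<\nu$, then $b(d/\gamma)\le d-d/\gamma<d/\gamma$. Positivity of $b(d/\gamma)$ is clear in Case B. In Case A, $b(d/\gamma)=d\big(\frac{\alpha-2}{\alpha-\gamma}-\frac1\gamma\big)$, which is positive because $\alpha>\gamma/(\gamma-1)$.

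For the last sentence it suffices to show $a_+(\mu-1/\beta)<\eta$. In Case A, $\eta=\mu a_++\nu b(a_+)\ge\mu a_+$. In Case B, $a_+=d/\gamma$ and $\eta=\mu a_++\nu b(a_+)-d(2-\gamma)/\beta$, while $2-\gamma<1/\gamma$.
\end{proof}

We fix such a $q$. The constant in our theorems is
\begin{equation}\label{eq:lambda}
\lambda_0:=\begin{cases}c_*c_W(a_+-a_-)&\text{if }\mu=\nu,\\ c_*\big(c_W\Gamma(1-\kappa)/\gamma\big)^{1/\kappa}&\text{if }\mu<\nu.\end{cases}
\end{equation}
The \emph{level} $k(e)$ of an edge is the least integer $k\ge0$ with $|e|\le\sqrt d\,2^k$.

\begin{lemma}[First moment]\label{lem:first}
Let $k\ge0$, $K\ge1$, $t>0$, and let $Q$ be a cube of side $O(2^k)$. The expected number of vertices in $Q$ of weight above $K2^{kd/\gamma}$ is at most $CK^{-\gamma}$. The expected number of edges of level $k$ and cost at most $t$, whose hub lies in $Q$ and has weight at most $K2^{kd/\gamma}$, is at most $CK^p(t/\sigma_k)^\theta$.
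\end{lemma}

\begin{proof}
The first bound is immediate. For $k=0$, the second expectation is at most $CF_L(t)\le Ct^\theta$, since $\theta\le\beta$. For $k\ge1$, Lemma~\ref{lem:g}(a) bounds it by
\[
C\,2^{k(2d-s)}\,t^\theta\;\E\big[W^p;\,W\le K2^{kd/\gamma}\big].
\]
The last factor is at most $CK^p2^{kd(p-\gamma)/\gamma}$ if $\mu<\nu$, and at most $CK^pk$ if $\mu=\nu$. Now use $\eta\theta=s-2d-d(p-\gamma)/\gamma$.
\end{proof}

\section{Upper bounds: anchors and bridges}\label{sec:up}

We shall apply the results of this section to a sparse set of vertices as well. So here each vertex is retained independently with a fixed probability $\rho\in(0,1]$, we work in the graph on the retained vertices, and constants may depend on $\rho$. For a large ball or cube $U$ and large $w$, the number of vertices in $U$ with weight in $[w,\sqrt2w)$ is Poisson or binomial with mean of order $\Vol(U)w^{-\gamma}$. We use Chernoff's bound for such counts without further comment.

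\begin{definition}[Anchors]
Let $\ell_j:=4^{j/d}/10$, and fix $j_0$ with $\ell_{j_0}\ge\sqrt d$. For $z\in\Z^d$, let $V_j(z)$ be the set of vertices in $B_{\ell_j}(z)$ with weight in $[2^j,2^{j+1})$. Call $j$ \emph{good} for $z$ if $V_j(z)\ne\emptyset$ and any two vertices in $B_{2\ell_{j+1}}(z)$ with weights in $[2^j,2^{j+2})$ have a common neighbour in $V_j(z)$, joined to both by edges with $L\le1$. Let $j(z)\ge j_0$ be minimal such that all $j\ge j(z)$ are good. The \emph{anchor} $z^*$ is the heaviest vertex of $V_{j(z)}(z)$.
\end{definition}

\begin{lemma}\label{lem:anchor}
The following hold under Assumption~\ref{ass} alone.
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item $\pr(j(z)>j)\le C\exp(-c2^{(2-\gamma)j})$.
\item If $j\ge j(z)$, then every vertex in $B_{2\ell_j}(z)$ with weight in $[2^j,2^{j+1})$ is within cost $C2^{(\mu+\nu)j}$ of $z^*$. In particular, $z^*$ lies in an infinite component.
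\item For every $m$, $\big\||z^*-z|\big\|_m\le C_m$ and $\|\dC(z^*,z'^*)\|_m\le C_m|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Outside an event of probability $C\exp(-c2^{(2-\gamma)j})$, the set $V_j(z)$ has at least $c2^{(2-\gamma)j}$ elements and $B_{2\ell_{j+1}}(z)$ contains at most $C4^j$ vertices. A vertex of this ball is within distance $9\ell_j<4^{j/d}$ of every vertex of $V_j(z)$. So, for a given pair as in the definition, each other vertex of $V_j(z)$ is a suitable common neighbour independently with probability at least $(\underline cF_L(1))^2$. Take a union bound over pairs and over levels.

(b) Pick $v_i\in V_i(z)$ for each $i\ge j(z)$, starting with $z^*$. Since $i$ is good, $\dC(v_i,v_{i+1})\le C2^{(\mu+\nu)i}$. Likewise the given vertex is within cost $C2^{(\mu+\nu)j}$ of $v_j$. Sum the geometric series.

(c) We have $|z^*-z|\le\ell_{j(z)}$. If $z,z'$ are lattice neighbours and $j=j(z)\vee j(z')$, then (b) joins both anchors to any vertex of $V_j(z)$. By (a), $\dC(z^*,z'^*)$ has all moments. The triangle inequality gives the general case.
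\end{proof}

The ends of a flight can be reached from the anchors at negligible cost.

\begin{lemma}[Airport transfers]\label{lem:attach}
Fix $\eps,R>0$. There is $\eps_0>0$ such that the following holds with overwhelming probability. For every vertex $v\in B_{Ru}$ with weight in $[u^\eps,u^q]$ there is $z\in\Z^d$ with $|z-v|\le2u^{q/d}$ and $\dC(v,z^*)\le u^{\eta-\eps_0}$.
\end{lemma}

\begin{proof}
Let $j:=\fl{\eps'\log_2u}$ with $\eps'\in(0,\eps/4)$ small. Given $v$ and its weight $w$, count the neighbours $v'\in B_{w^{1/d}}(v)$ with weight in $[2^j,2^{j+1})$ and $L_{vv'}\le(8^j/w)^{1/\beta}$. This count dominates a Poisson or binomial variable with mean at least
$cw2^{-\gamma j}\cdot8^j/w\ge c2^j$.
So the expected number of $v$ without such a neighbour is at most $Cu^d\exp(-c2^j)$.

By Lemma~\ref{lem:anchor}(a), with overwhelming probability $j(z)\le j$ for all $z\in B_{2Ru}$. Take $z=\fl{v'}$. Lemma~\ref{lem:anchor}(b) gives
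\[
\dC(v,z^*)\le(8^j/w)^{1/\beta}w^\mu2^{(j+1)\nu}+C2^{(\mu+\nu)j}\le Cu^{C\eps'}\max\{1,u^{q(\mu-1/\beta)}\}.
\]
Since $\eta>0$ and $q(\mu-1/\beta)<\eta$, the claim holds for small $\eps'$.
\end{proof}

\begin{lemma}[Bridges]\label{lem:bridge}
Fix integers $M\ge2$ and $m\ge1$. Let $u$ be a power of $M$, and divide $[0,u)^d$ into $M^d$ equal cubes. For two of them, $Q\ne Q'$, let
\[
\mathrm{br}(Q,Q'):=\min\{\dC(z^*,z'^*):z\in Q\cap\Z^d,\ z'\in Q'\cap\Z^d\}.
\]
Then $\|\mathrm{br}(Q,Q')\|_m\le C_{M,m}\,\sigma(u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anchor}(c) we may assume that $u$ is large. Let $U,U'$ be the cubes concentric with $Q,Q'$ of half the side length. Put $\theta':=\kappa\theta/2$, and let $1\le t\le t_1:=(\log u)^{2/\theta'}$. We look for an edge from $U$ to $U'$ of cost at most $t\sigma(u)$.

First we choose a set $S$ of hubs in $U$. If $\mu=\nu$, fix hub exponents $a_1<a_2$ and take all vertices with weight in $[u^{a_1},u^{a_2}]$. With overwhelming probability, every dyadic weight class in this range contributes at least $cu^d$ to $\sum_{x\in S}W_x^\gamma$. The sum is then at least $cu^d\log u$. If $\mu<\nu$, take the vertices with weight in $[w,2w]$, where $w:=t^{-\theta/(2p)}u^{d/\gamma}$. At least one exists, except with probability $\exp(-ct^{\theta'})$. In both cases,
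\begin{equation}\label{eq:cap}
u^{d-s}(t\sigma(u))^\theta\sum_{x\in S}W_x^p\ge c\,t^{\theta/2}.
\end{equation}

For $x\in S$, compute $v_*$ from weight $W_x$, distance $\sqrt d\,u$ and cost $t\sigma(u)$. By Claim~\ref{cl:exp} there is a fixed $\eps>0$ such that
\[
u^\eps\le v_*\le u^{d/\gamma-\eps},\qquad 2v_*<W_x\le u^q,\qquad v_2\le v_1 .
\]
With overwhelming probability, simultaneously for all $v\in[u^\eps,u^{d/\gamma-\eps}]$, the cube $U'$ contains at least $cu^dv^{-\gamma}$ vertices with weight in $[v,2v]$.

Now condition on the weighted vertices. Consider the edges of cost at most $t\sigma(u)$ from some $x\in S$ to a vertex of $U'$ with weight in $[v_*,2v_*]$. They are present independently. By Lemma~\ref{lem:g}(c) and~\eqref{eq:cap}, their expected number is at least $ct^{\theta/2}$. If one is present, Lemma~\ref{lem:attach} joins its ends to anchors of points in $Q$ and $Q'$, because $q<d$. Hence, for every $n$ and uniformly in $t\in[1,t_1]$,
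\[
\pr\big(\mathrm{br}(Q,Q')>2t\sigma(u)\big)\le2\exp(-ct^{\theta'})+O(u^{-n}).
\]
At $t=t_1$ the right-hand side is $O(u^{-n})$. On that exceptional event we use Cauchy--Schwarz together with $\|\mathrm{br}(Q,Q')\|_{2m}\le Cu$ from Lemma~\ref{lem:anchor}(c).
\end{proof}

We iterate on diameters rather than on individual paths, so we need no independence between scales.

\begin{proposition}\label{prop:up}
For a cube $Q$ of side $u\ge1$, let $\Delta(Q):=\max\{\dC(z^*,z'^*):z,z'\in Q\cap\Z^d\}$. Then $\|\Delta(Q)\|_m\le C_m\sigma(u)$ for every $m$.
\end{proposition}

\begin{proof}
We may assume $m\ge4d/\eta$. Let $Q=[0,M^n)^d$, with subcubes $Q_i$ as in Lemma~\ref{lem:bridge}. Then
\[
\Delta(Q)\le2\max_i\Delta(Q_i)+\max_{i\ne j}\mathrm{br}(Q_i,Q_j).
\]
Put $f_n:=\|\Delta(Q)\|_m/\sigma(M^n)$. Translation invariance, Lemma~\ref{lem:bridge} and~\eqref{eq:potter} give
\[
f_n\le CM^{d/m-\eta/2}f_{n-1}+C_{M,m},
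\]
with $C$ independent of $M$. For large $M$ the first coefficient is at most $1/2$, so $f_n$ is bounded. A general cube lies in a lattice translate of such a cube of comparable side.
\end{proof}

\section{Lower bounds: the variation of a path}\label{sec:low}

We return to the full vertex set. For a path $\pi$ define
\[
\var(\pi):=\sum_{e\in\pi}\sigma_{k(e)},\qquad n_k(\pi):=1+\sum_{e\in\pi}\min\{1,2^{-k}|e|\}.
\]
Let $Q_n:=[-2^{n-1},2^{n-1})^d$. Repeated halving gives a $2^d$-ary tree of cubes with root $Q_n$. A cube of side $2^k$, $0\le k\le n$, has \emph{level} $k$.

\begin{claim}\label{cl:geom}
A path $\pi$ with vertices in $Q_n$ has vertices in at most $3^dn_k(\pi)$ cubes of level $k$, and
\begin{equation}\label{eq:sum}
\sum_{k=0}^n\sigma_k\,n_k(\pi)\le C\big(\sigma_n+\var(\pi)\big).
\end{equation}
If the ends of $\pi$ are at distance $u\ge1$, then $\var(\pi)\ge c\,\sigma(u)$.
\end{claim}

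\begin{proof}
Mark the first vertex of $\pi$. Then repeatedly mark the next vertex at distance at least $2^k$ from the last marked one. The edges between consecutive marks contribute at least $1$ to $n_k$, so there are at most $n_k$ marks. Every vertex is within distance $2^k$ of a mark. This proves the first statement.

Since $0<\eta<1$, \eqref{eq:potter} gives $\sum_{k\le j}\sigma_k\le C\sigma_j$ and $\sum_{k>j}2^{j-k}\sigma_k\le C\sigma_j$. So each edge $e$ contributes at most $C\sigma_{k(e)}$ to the left side of~\eqref{eq:sum}. Finally, \eqref{eq:potter} gives $\sigma_{k(e)}\ge c\,\sigma(u)\min\{1,|e|/u\}$, and these minima add up to at least $1$.
\end{proof}

\begin{proposition}[Variation bound]\label{prop:low}
For every $\eps>0$ there is $\delta>0$ such that for all large $n$, with probability at least $1-\eps$:
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item every path $\pi$ with vertices in $Q_n$ satisfies $\var(\pi)\le\cC(\pi)/\delta+\eps\sigma_n$;
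\item every path from $Q_{n-2}$ to the complement of $Q_n$ costs at least $\delta\sigma_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Call an edge $e$ \emph{cheap} if $\cC(e)\le2\delta\sigma_{k(e)}$. Let $K\ge1$. A \emph{witness} for a cube $Q$ of level $k$ is one of the following:
\begin{itemize}
\setlength\itemsep{0em}
\item a vertex in $Q$ of weight above $K2^{kd/\gamma}$;
\item a cheap edge of level $k$ whose hub lies in $Q$ and has weight at most $K2^{kd/\gamma}$.
\end{itemize}
By Lemma~\ref{lem:first}, each cube has at most $\omega:=C(K^{-\gamma}+K^p\delta^\theta)$ witnesses in expectation. Choosing first $K$ and then $\delta$ makes $\omega$ as small as we like.

Fix a subtree $\cT$ that contains the root and has $N$ cubes. The expected number of families of $m$ pairwise vertex-disjoint witnesses for cubes of $\cT$ is at most $(\omega N)^m/m!$. Indeed, vertex-disjoint witnesses use disjoint sets of weights and edge variables; for IGIRG we also apply the multivariate Mecke formula~\cite{LP}. There are at most $(e2^d)^N$ such subtrees. Fix $\zeta>0$, and suppose $e\omega<\zeta$. Taking $m=\lceil\zeta N\rceil$, the probability that some $\cT$ has at least $\zeta|\cT|$ disjoint witnesses is at most
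\[
\sum_{N\ge1}(e2^d)^N(e\omega/\zeta)^{\zeta N}.
\]
This is below $\eps/2$ for small $\omega$, uniformly in $n$. Assume from now on that no such $\cT$ exists.

Let $\pi$ be a path in $Q_n$, and let $m_k$ be the number of its cheap edges of level $k$. The cubes of level at least $k$ that contain a vertex of $\pi$ form a subtree $\cT_k$. Each of the $m_k$ edges provides a witness for a cube of $\cT_k$, namely the edge itself or its hub. The edges in odd positions of $\pi$ are vertex-disjoint, and so are those in even positions. Therefore
\[
m_k\le2\zeta|\cT_k|\le2\cdot3^d\zeta\sum_{j=k}^nn_j(\pi).
\]
Multiply by $\sigma_k$, sum over $k$, and use $\sum_{k\le j}\sigma_k\le C\sigma_j$ and~\eqref{eq:sum}. This gives
\[
\sum_k\sigma_km_k\le C\zeta\sum_j\sigma_jn_j(\pi)\le C'\zeta\big(\sigma_n+\var(\pi)\big).
\]
The edges that are not cheap contribute at most $\cC(\pi)/(2\delta)$ to $\var(\pi)$. Hence
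\[
\var(\pi)\le\cC(\pi)/(2\delta)+C'\zeta\big(\sigma_n+\var(\pi)\big).
\]
Part (a) follows if $\zeta$ was chosen with $C'\zeta\le(1\wedge\eps)/2$. It remains true when $\delta$ is decreased.

(b) We may assume that $\eps$ is small. Consider the part of the path before it first leaves $Q_n$. If the ends of this part are at distance at least $2^{n-3}$, then its variation is at least $c\sigma_n$. By (a), it costs at least $\delta(c-\eps)\sigma_n$. Otherwise the exiting edge has length at least $2^{n-2}$, so its level is at least $n-n_0$, where $n_0$ depends only on $d$.

It remains to exclude such exiting edges of cost at most $\delta'\sigma_n$, for small $\delta'$. An exiting edge of level $k$ has both ends in a cube of side $O(2^k)$ centred at $0$. Apply Lemma~\ref{lem:first} to this cube with $K_k:=K2^{(k-n+n_0)\eta\theta/(4p)}$. By~\eqref{eq:potter}, the probability that such an edge exists is at most
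\[
C\sum_{k\ge n-n_0}\Big(K_k^{-\gamma}+K_k^p\,(\delta'\sigma_n/\sigma_k)^\theta\Big)\le C\big(K^{-\gamma}+K^p\delta'^\theta\big).
\]
This is below $\eps/2$ for large $K$ and then small $\delta'$. Decreasing $\delta$ gives (b).
\end{proof}

By (b), the cost of leaving $Q_n$ from a given bounded set tends to infinity almost surely. So cost-balls are finite and optimal paths exist.

\section{The limit of the long edges}\label{sec:cox}

Define the point process
\[
\Pi_r:=\big\{\big(x/r,\ y/r,\ \cC(xy)/\sigma(r)\big):xy\text{ is an edge with hub }x\big\}
\]
on $\mathcal X$. We use the vague topology. Thus a compact window bounds the positions and the fare, and keeps the length away from zero.

\begin{proposition}\label{prop:cox}
Let $V\subset\R^d$ be a deterministic locally finite set such that $r^{-d}\sum_{v\in V}\delta_{v/r}$ converges vaguely to $\rho$ times Lebesgue measure, with $\rho>0$. Draw the weights, edges and costs on $V$.
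\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item $\Pi_r$ converges in distribution to $\Pi^\lambda$, where $\lambda=\lambda_0\rho^{1+1/\kappa}$.
\item For every compact $\cW\subset\mathcal X$ and $\eps'>0$ there is $\eps>0$ such that, for large $r$, with probability at least $1-\eps'$ all edges represented in $\cW$ have both weights in $[r^\eps,r^q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda_r$ be the intensity measure of $\Pi_r$ given the weights. For bounded boxes $U,U'$ with disjoint closures and $t>0$,
\begin{equation}\label{eq:Lam}
\Lambda_r(U\times U'\times[0,t])=\sum_{x\in V\cap rU}\ \sum_{y\in V\cap rU'}g\big(W_x,W_y,|x-y|,t\sigma(r)\big)\mathbf 1\{W_y<W_x\}.
\end{equation}
Put $\xi_x:=W_x^p\,r^{d-s}\sigma(r)^\theta$. This equals $(W_x/r^{d/\gamma})^p$ if $\mu<\nu$, and $W_x^\gamma/(r^d\log(er))$ if $\mu=\nu$. For large $K$, let
\[
I_K:=[r^{d/\gamma}/K,\,Kr^{d/\gamma}]\ \text{ if }\mu<\nu,\qquad I_K:=[r^{a_-+1/K},\,r^{a_+-1/K}]\ \text{ if }\mu=\nu .
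\]
Call a pair in~\eqref{eq:Lam} \emph{typical} if $W_x\in I_K$ and $W_y/v_*\in[1/K,K]$. Here $v_*$ is computed from $W_x$, $|x-y|$ and $t\sigma(r)$.

\emph{Step 1: the other pairs are negligible.} We show that their contribution tends to $0$ in probability as $r\to\infty$ and then $K\to\infty$. By Lemma~\ref{lem:g}(a), the inner sum in~\eqref{eq:Lam} has mean at most $C\xi_x$, given the weights in $rU$. If it is restricted to $W_y/v_*\notin[1/K,K]$, its mean is at most $\eps_K\xi_x$, where $\eps_K\to0$.

Let $\mu<\nu$. With probability $1-O(K^{-\gamma})$ no weight in $rU$ lies above $I_K$. The sum of $\xi_x$ over weights below $I_K$ has mean $O(K^{\gamma-p})$. Also $\sum_x\xi_x$ is tight, since its terms with $W_x\le Kr^{d/\gamma}$ have bounded total mean for each $K$. This proves the claim.

Let $\mu=\nu$, and write $W_x=r^a$. The sum of $\xi_x$ over $a$ in an interval of length $h$ has mean $O(h)$. With probability $1-o(1)$ no vertex of $rU$ has $a>d/\gamma+1/K$. The values of $a$ within $1/K$ of $a_\pm$ contribute $O(1/K)$ in mean. Each remaining $W_x\notin I_K$ has $a<a_--1/K$ or $a>b(0)+1/K$. In the first case $W_x/v_*\to0$, and in the second $1/v_*\to\infty$. Since $1\le W_y<W_x$, Lemma~\ref{lem:g}(a) shows that these hubs contribute $o(1)$ in mean. This proves the claim.

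\emph{Step 2: averaging over the partners.} Fix $K$ and let $W_x\in I_K$. By Claim~\ref{cl:exp}, uniformly in such $x$ and in $y\in rU'$,
\[
v_*\to\infty,\qquad v_*/W_x\to0,\qquad v_*^\gamma/r^d\to0,\qquad v_2/v_1\to0 .
\]
Given the weights in $rU$, the typical part of the inner sum has independent terms. Each is at most $C_K\xi_xv_*^\gamma r^{-d}=o(\xi_x)$. By Lemma~\ref{lem:g}(b), its mean is
\[
\xi_x\Big(\rho\,c_{*,K}\,t^\theta\int_{U'}|x/r-y|^{-s}dy+o(1)\Big),\qquad c_{*,K}:=c_W\int_{1/K}^K\psi(y)y^{-\tau}dy .
\]
So its variance is $o(\xi_x^2)$, and it differs from its mean by $o(\xi_x)$ in $L^1$. After summing over $x$, the total error tends to $0$ in probability.

\emph{Step 3: summing over the hubs.} Consider the measure $\sum_{x:W_x\in I_K}\xi_x\delta_{x/r}$. If $\mu=\nu$, its atoms are independent and uniformly $o(1)$. It therefore converges in probability to its limiting mean, which is $\rho c_W(a_+-a_--2/K)$ times Lebesgue measure.

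If $\mu<\nu$, the points $(x/r,\xi_x)$ converge to a Poisson process with intensity $\rho(c_W/\gamma)\,dx\,\kappa\xi^{-\kappa-1}d\xi$. We have
$\int_0^\infty(1-e^{-f\xi})\kappa\xi^{-\kappa-1}d\xi=\Gamma(1-\kappa)f^\kappa$.
Hence, as $r\to\infty$ and then $K\to\infty$, the measure converges to $(\rho c_W\Gamma(1-\kappa)/\gamma)^{1/\kappa}\cM$.

The three steps apply jointly to finitely many sets $U\times U'\times[0,t]$. So $\Lambda_r$ converges in distribution to the measure~\eqref{eq:int}; see~\cite[Chapter 4]{Kal} for this criterion and for the one by Laplace functionals. Given the weights, distinct pairs are independent. By Steps 1 and 2, the largest conditional probability that a single pair appears in a given compact set tends to $0$ in probability. Thus, for continuous compactly supported $f\ge0$,
\[
\E\,e^{-\Pi_r(f)}=\E\,e^{-\Lambda_r(1-e^{-f})}+o(1),
\]
which proves (a). For (b), cover $\cW$ by finitely many such sets. By Step 1, for large $K$ all edges in them are typical with probability at least $1-\eps'$. By Claim~\ref{cl:exp}, typical pairs have weights in $[r^\eps,r^q]$ for some $\eps=\eps(K)>0$.
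\end{proof}

\section{From the long edges to the metric}\label{sec:id}

For $x,y\in r^{-1}\Z^d$ let $X_r(x,y):=\dC((rx)^*,(ry)^*)/\sigma(r)$, and extend $X_r$ to $\R^d\times\R^d$ by multilinear interpolation.

\begin{lemma}\label{lem:tight}
As $r\to\infty$, $X_r$ is tight for locally uniform convergence. It differs from $\dC(\fl{rx}^*,\fl{ry}^*)/\sigma(r)$ by an error that tends to $0$ in probability, locally uniformly. Every subsequential limit $X$ is a continuous pseudometric with $\E X(x,y)\le C|x-y|^\eta$. The same holds for the thinned graphs of Section~\ref{sec:up}, with $C$ depending on $\rho$.
\end{lemma}

\begin{proof}
There are $O(h^{-d})$ cubes of side $2h$ such that any two points of $B_R$ at distance at most $h$ lie in a common one. By Proposition~\ref{prop:up},
\[
\limsup_{r\to\infty}\Big\|\sup_{x,x'\in B_R,\ |x-x'|\le h}\dC(\fl{rx}^*,\fl{rx'}^*)/\sigma(r)\Big\|_m\le C_{R,m}\,h^{\eta-d/m}.
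\]
Take $m>d/\eta$, and apply the triangle inequality and the Arzel\`a--Ascoli theorem. The bound on $\E X$ follows from Proposition~\ref{prop:up} and Fatou's lemma.
\end{proof}

The next lemma turns a path into an itinerary. For $A>0$ and a compact $\cW\subset\mathcal X$, let $F_r(x,y)$ be the least $A$-price of an itinerary from $x$ to $y$ that uses distinct flights of $\Pi_r\cap\cW$. Let $\cC_\cW(\pi)$ be the total cost of the edges of $\pi$ that are represented in $\cW$.

\begin{lemma}\label{lem:itin}
Given $A,T,R_0,\eps>0$, there is a compact $\cW$ such that the following holds for large $r$ with probability at least $1-\eps$. Every path $\pi$ from a vertex $v\in B_{R_0r}$ to a vertex $v'$, with $\cC(\pi)\le T\sigma(r)$, satisfies
\[
F_r(v/r,v'/r)\le\cC_\cW(\pi)/\sigma(r)+\eps .
\]
\end{lemma}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:low}. Let $n$ satisfy $Rr\le2^n<2Rr$, where the constant $R$ is so large that $B_{R_0r}\subset Q_{n-2}$ and $\delta\sigma_n>T\sigma(r)$. On the event of that proposition, $\pi$ stays in $Q_n$. By~\eqref{eq:sum},
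\[
\sum_{k\le n}\sigma_kn_k(\pi)\le C_1\sigma(r),
\]
with $C_1$ independent of $r$ and $\pi$. Fix an integer $J\ge2AC_1/\eps$. Some $k\in(n-J,n]$ then satisfies $\sigma_kn_k(\pi)\le C_1\sigma(r)/J$.

Use the edges of $\pi$ longer than $2^k$ as flights, and say there are $m$ of them. They are represented in
\[
\cW:=\{(x,y,t):x,y\in[-R,R]^d,\ |x-y|\ge R2^{-J},\ t\le T\}.
\]
Let $g_0,\dots,g_m$ be the rescaled lengths of the transfers, and put $h:=2^k/r$. The transfers are covered by the remaining edges of $\pi$, so $m+1+\sum_ig_i/h\le n_k(\pi)$. Since $h$ stays in a compact subset of $(0,\infty)$, we have $h^\eta\le2\sigma_k/\sigma(r)$ for large $r$. Using $g^\eta\le h^\eta(1+g/h)$, we obtain
\[
A\sum_ig_i^\eta\le Ah^\eta n_k(\pi)\le2AC_1/J\le\eps .\qedhere
\]
\end{proof}

Suppose that $\Pi_r\to\Pi$ vaguely along a sequence. Then $\Pi_r\cap\cW$ has a bounded number of points, and all their accumulation points lie in $\Pi$. Consequently
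\begin{equation}\label{eq:lsc}
\liminf_rF_r(x_r,y_r)\ge D_A[\Pi](x,y)\qquad\text{whenever }x_r\to x,\ y_r\to y .
\end{equation}

\begin{proposition}\label{prop:main}
As $r\to\infty$, $(\Pi_r,X_r)$ converges in distribution to $(\Pi^{\lambda_0},D[\Pi^{\lambda_0}])$.
\end{proposition}

\begin{proof}
The vertex set almost surely satisfies the hypothesis of Proposition~\ref{prop:cox} with $\rho=1$. So the pair is tight, and in every subsequential limit $(\Pi,X)$ the process $\Pi$ has the law of $\Pi^{\lambda_0}$. We must show that $X=D[\Pi]$. We use Skorokhod's representation whenever we pass an inequality to the limit.

Since $\eta\le1$, each $D_A[\Pi]$ is a pseudometric. It is continuous, because $D_A[\Pi](x,y)\le A|x-y|^\eta$. Likewise, $F_r(x,y)$ changes by at most $A|x-x'|^\eta$ when $x$ is moved to $x'$.

\emph{Step 1: $D[\Pi]\le X$.} Fix $x,y,A,\eps$. Choose $T$ with $\pr(X_r(x,y)>T-1)\le\eps$ for large $r$. Apply Lemma~\ref{lem:itin} to an optimal path from $\fl{rx}^*$ to $\fl{ry}^*$. For large $r$, this gives $F_r(x,y)\le X_r(x,y)+2\eps$ with probability at least $1-3\eps$. By~\eqref{eq:lsc},
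\[
\pr\big(D_A[\Pi](x,y)\le X(x,y)+2\eps\big)\ge1-3\eps .
\]
So almost surely $D_A[\Pi]\le X$ at all rational points, and by continuity everywhere. Let $A\to\infty$. We obtain $D[\Pi]\le X$. In particular, the pseudometric $D[\Pi]$ is finite and continuous.

\emph{Step 2: sprinkling.} Fix $\rho\in(0,1)$. Colour each vertex red with probability $\rho$ and blue otherwise, independently. Define $X_r^{\mathrm{red}}$ like $X_r$, using the graph on the red vertices and its own anchors. Let $\Pi_r^{\mathrm{blue}}$ be the part of $\Pi_r$ that comes from edges between blue vertices. Along a further subsequence, $(X_r,X_r^{\mathrm{red}},\Pi_r^{\mathrm{blue}})$ converges to a limit $(X,X^{\mathrm{red}},\Pi^{\mathrm{blue}})$. It has three properties.
\begin{enumerate}[(i)]
\item $\Pi^{\mathrm{blue}}$ has the law of $\Pi^\lambda$ with $\lambda=\lambda_0(1-\rho)^{1+1/\kappa}$, and it is independent of $X^{\mathrm{red}}$.

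Indeed, given the positions and colours, the red and blue graphs are independent. By Proposition~\ref{prop:cox}(a), the conditional law of $\Pi_r^{\mathrm{blue}}$ converges almost surely to the non-random law of $\Pi^\lambda$.

\item $X\le X^{\mathrm{red}}$.

Let $j$ be the larger of the values of $j(z)$ in the full graph and in the red graph. By Lemma~\ref{lem:anchor}(b), both anchors of $z$ are within cost $C2^{(\mu+\nu)j}$ of a red vertex of $V_j(z)$. So the cost between them is tight. This gives (ii) at rational points, and hence everywhere.

\item $X(x',y')\le t$ for every flight $(x',y',t)\in\Pi^{\mathrm{blue}}$.

Apply Proposition~\ref{prop:cox}(b) and Lemma~\ref{lem:attach} to the full graph. With probability arbitrarily close to one, each end of each edge in a given compact window is within cost $o(\sigma(r))$ of the anchor of a lattice point at distance $o(r)$. Now (iii) follows from the locally uniform convergence of $X_r$.
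\end{enumerate}

Fix $x,y$, and write $Z:=D[\Pi^{\mathrm{blue}}](x,y)$. This is finite by Step 1 and scaling. For $A\ge1$, choose an itinerary $(x_i,y_i,t_i)_{i\le m}$ from $x$ to $y$ in $\Pi^{\mathrm{blue}}$ with $A$-price at most $Z+1/A$. There are countably many itineraries, so the choice can be made a measurable function of $\Pi^{\mathrm{blue}}$. By (ii), (iii) and the triangle inequality,
\[
X(x,y)\le Z+\frac1A+\sum_{i=0}^mX^{\mathrm{red}}(y_i,x_{i+1}).
\]
By (i) and Lemma~\ref{lem:tight}, the conditional mean of the last sum given $\Pi^{\mathrm{blue}}$ is at most
\[
C_\rho\sum_i|y_i-x_{i+1}|^\eta\le C_\rho(Z+1)/A .
\]
Letting $A\to\infty$ gives $X(x,y)\le Z$ almost surely.

\emph{Step 3: conclusion.} The variable $Z$ has the law of $(1-\rho)^{-(1+1/\kappa)/\theta}D[\Pi](x,y)$. Letting $\rho\downarrow0$, we see that $X(x,y)$ is stochastically dominated by $D[\Pi](x,y)$. Together with Step 1, this forces $X(x,y)=D[\Pi](x,y)$ almost surely. Both sides are continuous, so they agree everywhere.
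\end{proof}

\section{Connecting the endpoints}\label{sec:end}

Since $\Cinf$ is unique, each of its vertices is at finite cost from every anchor. Only finitely many vertices occur as $[x]$ with $x\in[0,1)^d$. So, by translation invariance,
\begin{equation}\label{eq:near}
\big\{\dC([x],\fl x^*)+|[x]-x|:x\in\R^d\big\}\quad\text{is tight}.
\end{equation}
Next we treat the conditioning on $0,x\in\Cinf$. For SFP, let $E_x:=\{x\in\Cinf\}$. For IGIRG, let $G$ be the graph before $0$ and $x$ are added. Anchors and the costs between them always refer to $G$, and $E_x$ is the event that the added vertex $x$ has a neighbour in the infinite component of $G$.

\begin{lemma}\label{lem:plant}
The following holds under Assumption~\ref{ass} alone, as $|x|\to\infty$. The event $\{0,x\in\Cinf\}$ agrees with $E_0\cap E_x$ up to probability $o(1)$, and $\pr(E_0\cap E_x)\to\pr(E_0)^2>0$. On this event, $\dC(0,x)-\dC(0^*,\fl x^*)$ is tight.
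\end{lemma}

\begin{proof}
We have $\pr(E_0)>0$, since $\Cinf$ is non-empty and the weights are unbounded. The event $E_0$ can be approximated in probability by events $E_0^m$ that depend only on the vertices and edges inside $B_m$. The translate $E_x^m$ is independent of $E_0^m$ when $|x|>2m$. This gives the limit of $\pr(E_0\cap E_x)$. For SFP, the rest is~\eqref{eq:near}.

For IGIRG, an added vertex has finitely many neighbours, since $\E W<\infty$ and $\alpha>1$. So with probability $1-o(1)$, the vertices $0$ and $x$ are not adjacent and no finite component of $G$ is adjacent to both. In that case $0,x\in\Cinf$ holds exactly when $E_0\cap E_x$ does. Moreover, a path from $0$ to $x$ then consists of an edge at $0$, a path in the infinite component of $G$, and an edge at $x$. The costs of the edges at $0$ and $x$ are tight. So are the costs from their other ends in the infinite component to $0^*$ and $\fl x^*$, respectively.
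\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
The convergence statements follow from Proposition~\ref{prop:main}, Lemmas~\ref{lem:anchor} and~\ref{lem:tight}, and~\eqref{eq:near}. We have also seen that $D$ is a continuous pseudometric.

(a) Apply Proposition~\ref{prop:low} and the last statement of Claim~\ref{cl:geom}, put $r=2^n/R$, and let $n\to\infty$. With probability at least $1-\eps$,
\begin{align*}
c_0D(x,y)&\ge\delta\min\{R^\eta,\ c|x-y|^\eta-\eps R^\eta\}&&\text{for all }x,y\in(-R/8,R/8)^d,\\
c_0D(0,y)&\ge\delta R^\eta&&\text{for all }y\notin[-R/2,R/2]^d.
\end{align*}
Here $\delta$ depends on $\eps$ but not on $R$, and $c$ depends on neither. Letting $\eps\downarrow0$ in the first line shows that almost surely $D$ separates points. Letting $R\to\infty$ in the second shows that its balls are bounded.

(b) The law of $\Pi^1$ is invariant under isometries. Since $\cM(a\,\cdot)$ has the law of $a^{d/\kappa}\cM$, and $d/\kappa+d-s+\eta\theta=0$, it is also invariant under $(x,y,t)\mapsto(ax,ay,a^\eta t)$. This map multiplies every $A$-price by $a^\eta$.

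(c) By continuity, $[-R,R]^d$ has a deterministic finite partition into cubes such that, with positive probability, each cube has $D$-diameter below $t/3$. Given $\cM$, this event is increasing in the Poisson process $\Pi^1$. So is the event that every two cubes are joined by a flight with fare below $t/3$. The latter has positive conditional probability, because $\cM$ charges every cube. By the Harris--FKG inequality~\cite{LP}, both events occur together with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $r=|x|$, and pass to a subsequence along which $x/r$ converges to a unit vector $e$. Let $\Pi_r'$ consist of the edges with no end in $B_m(0)\cup B_m(x)$. It is independent of $E_0^m\cap E_x^m$. Almost surely no flight of $\Pi^{\lambda_0}$ has an end at $0$ or $e$. So on each compact set, $\Pi_r'=\Pi_r$ with probability $1-o(1)$.

Letting $m\to\infty$, we see that in every joint subsequential limit of $(\Pi_r,X_r,\mathbf 1_{E_0\cap E_x})$ the indicator is independent of $\Pi$. It is then also independent of $X=D[\Pi]$. By Lemma~\ref{lem:plant}, the conditional law of $\dC(0,x)/\sigma(r)$ converges to that of $c_0D(0,e)$. By Theorem~\ref{thm:metric}(b), this law does not depend on $e$. By parts (a) and (c), it lives on $(0,\infty)$ and is not a point mass.
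\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Let $r=r_t$. By Proposition~\ref{prop:low}(b), the cost-ball lies in $B_{Rr}$ with probability close to one when $R$ is large. By the ergodic theorem, $r^{-d}\sum_{v\in\Cinf}\delta_{v/r}$ converges in probability to $\rho_\infty$ times Lebesgue measure. By translation invariance and dominated convergence, the expected number of $v\in\Cinf\cap B_{Rr}$ with $\dC(v,\fl v^*)>\sqrt t$ is $o(r^d)$. For all other $v\in\Cinf\cap B_{Rr}$, the difference $\dC([0],v)/t-X_r(0,v/r)$ tends to $0$ in probability, uniformly in $v$.

So convergence follows from Proposition~\ref{prop:main}, provided that $\{y:c_0D(0,y)=1\}$ is almost surely a null set. By scaling,
\[
\pr(c_0D(0,y)=1)=\pr(c_0D(0,e_1)=|y|^{-\eta}).
\]
This vanishes for all but countably many values of $|y|$, so Fubini's theorem applies. The limit is positive and finite by Theorem~\ref{thm:metric}(a), and has unbounded support by part (c).

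(b) Let $r=|x|$ and $\eps'>0$, and write $\Pi=\Pi^{\lambda_0}$. Choose $A$ such that
\[
\pr\big((D[\Pi]-D_A[\Pi])(0,e)>\eps'\big)\le\eps'
\]
for one unit vector $e$, and hence for all. Choose $T$ with $\pr(\dC([0],[x])>T\sigma(r))\le\eps'$ for large $r$. Take $\cW$ from Lemma~\ref{lem:itin} with error $\eps'$. With probability at least $1-2\eps'-o(1)$, every optimal path $\pi$ satisfies
\[
\frac{\cC(\pi)-\cC_\cW(\pi)}{\sigma(r)}\le X_r(0,x/r)-F_r(0,x/r)+2\eps',
\]
where we used~\eqref{eq:near}. By Proposition~\ref{prop:main} and~\eqref{eq:lsc}, the right-hand side is at most $4\eps'$ with probability at least $1-\eps'-o(1)$.

The number of points of $\Pi_r$ in $\cW$ is tight, and their lengths are bounded below. Also $\sigma(r)/\cC(\pi)$ is tight, by Theorem~\ref{thm:metric}. Taking $\eps'$ small and then $m$ large proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $T(z,z'):=\dC(z^*,z'^*)$. This is a stationary pseudometric on $\Z^d$, with $\E T(z,z')\le C|z-z'|$ by Lemma~\ref{lem:anchor}. Every non-zero lattice shift is mixing. By Kingman's subadditive ergodic theorem~\cite{Kin}, $T(0,nz)/n$ converges in $L^1$ to a constant $N(z)$. The function $N$ is symmetric, subadditive, homogeneous and at most $C|z|$. It therefore extends to a seminorm on $\R^d$.

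Given $\eps>0$, there is a finite set of lattice vectors such that every large $z$ is within $\eps|z|$ of a multiple of one of them. Together with the bound on $\E T$, this gives $\E|T(0,z)-N(z)|=o(|z|)$. By Lemma~\ref{lem:plant}, conditioned on $0,x\in\Cinf$, we have $(\dC(0,x)-N(x))/|x|\to0$ in probability.

It is proved in~\cite{KLLS2} that for $d\ge1$, $\tau\in(2,3)$, $\alpha>2$ and $\mu>\mu_{\mathrm{pol}}$ there is $c_1>0$ with
\[
\pr\big(\dC(0,x)>c_1|x|\ \big|\ 0,x\in\Cinf\big)\to1 .
\]
Hence $N$ is a norm. For IGIRG, the conditional law of $\dC(0,x)$ depends only on $|x|$, so $N$ is invariant under rotations.
\end{proof}

\begin{thebibliography}{99}
\setlength\itemsep{0em}
\bibitem{Bau} J. B\"aumler. Distances in $1/\|x-y\|^{2d}$ percolation models for all dimensions. \emph{Comm. Math. Phys.} 404, 2023.
\bibitem{BB} I. Benjamini and N. Berger. The diameter of long-range percolation clusters on finite cycles. \emph{Random Structures Algorithms} 19, 2001.
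\bibitem{BKLLS} Z. Benjert, J. Komj\'athy, J. Lengler, J. Lapinskas and U. Schaller. Degree-dependent and distance-dependent contact rates interpolate between explosive, exponential and polynomial epidemic growth. arXiv:2604.26939, 2026.
\bibitem{Bis} M. Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32, 2004.
\bibitem{BKL} K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760, 2019.
\bibitem{CD} S. Chatterjee and P. S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem{CD2} S. Chatterjee and P. S. Dey. Scaling limit and universality for one-dimensional long-range first-passage metric in the linear-growth regime. arXiv:2610.37180, 2026.
\bibitem{CDK} S. Chatterjee, P. S. Dey and D. Kim. Inhomogeneous long-range first-passage percolation in a random vertex environment. arXiv:2609.20422, 2026.
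\bibitem{CGS} D. Coppersmith, D. Gamarnik and M. Sviridenko. The diameter of a long-range percolation graph. \emph{Random Structures Algorithms} 21, 2002.
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3, 1993.
\bibitem{DHH} M. Deijfen, R. van der Hofstad and G. Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.
\bibitem{DFH} J. Ding, Z. Fan and L.-J. Huang. Uniqueness of the critical long-range percolation metrics. arXiv:2308.00621, 2023.
\bibitem{HF} O. Hallatschek and D. S. Fisher. Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA} 111, 2014.
\bibitem{Kal} O. Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.
\bibitem{KLLRSS} M. Kaufmann, K. Lakis, J. Lengler, R. R. Ravi, U. Schaller and K. Sturm. Rumour spreading depends on the latent geometry and degree distribution in social network models. arXiv:2408.01268, 2024.
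\bibitem{Ken} W. S. Kendall. From random lines to metric spaces. \emph{Ann. Probab.} 45, 2017.
\bibitem{Kin} J. F. C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.} 1, 1973.
\bibitem{KLL} J. Komj\'athy, J. Lapinskas and J. Lengler. Penalising transmission to hubs in scale-free spatial random graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{KLLS1} J. Komj\'athy, J. Lapinskas, J. Lengler and U. Schaller. Four universal growth regimes in degree-dependent first passage percolation on spatial random graphs I. arXiv:2309.11840, 2023.
\bibitem{KLLS2} J. Komj\'athy, J. Lapinskas, J. Lengler and U. Schaller. Polynomial growth in degree-dependent first passage percolation on spatial random graphs. \emph{Electron. J. Probab.} 29, article 175, 2024.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\end{thebibliography}

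\end{document}
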